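\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}

\title[Least energy solutions in high dimension]{Symmetry and uniqueness of least energy solutions for the H\'enon problem in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive and the sign-changing solutions of least energy of the H\'enon equation in the ball of $\R^N$, for every weight exponent $\alpha\ge0$, so that the Lane-Emden equation is included. We let $N$ be large and $p$ range over the subcritical interval, with two windows removed whose relative length tends to zero uniformly in $\alpha$. In this range both solutions are unique up to rotations and the sign-changing one is odd. The positive one is radial below, and nonradial above, the ratio of the first two eigenvalues of the weighted Laplacian. The proof takes the dimension as a semiclassical parameter and reduces the problem to a logarithmic Schr\"odinger equation on the line.
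\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge3$. We consider the H\'enon problem \cite{H}
\begin{equation}\label{H}
\left\{\begin{array}{ll}
-\Delta u=|x|^\alpha|u|^{p-1}u\qquad&\text{in }B,\\
u=0&\text{on }\partial B,
\end{array}\right.
\end{equation}
with $\alpha\ge0$ and $1<p<p_S=\frac{N+2}{N-2}$. The case $\alpha=0$ is the Lane-Emden problem. In this range there are positive solutions of least energy, called ground states, and solutions which have least energy among the sign-changing ones \cite{CCN,BW}. Both are foliated Schwarz symmetric \cite{SW,BWW}. Beyond this, their symmetry and their number are understood mostly in limiting regimes of $p$ or $\alpha$.

For $\alpha=0$ the ground state is radial \cite{GNN}. For $\alpha>0$, Smets, Su and Willem \cite{SSW} showed that it is radial when $p$ is close to $1$ and nonradial when $\alpha$ is large. Its profile has been described as $\alpha\to\infty$ in \cite{ByW} and as $p\to p_S$ in \cite{CP}; see also \cite{Du} for recent sufficient conditions for uniqueness and multiplicity. Global branches of nonradial solutions bifurcating from the radial ones were obtained by Amadori and Gladiali \cite{AG} and by Amadori \cite{Am}. The latter paper suggests that, in the disc, the positive branches consist of least energy solutions in symmetry classes. Two questions underlie these works: where does the ground state lose its symmetry, and does it remain unique, up to rotations, afterwards?

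Least energy nodal solutions of the Lane-Emden problem are never radial \cite{AP}. Since \cite{BWW} it has been asked whether they are odd with respect to a hyperplane. This holds for $p$ close to $1$ \cite{BBGV,GT}, and Chen, Li and Zhao \cite{CLZ} have recently proved it in the disc for large $p$. An analogous result for a singularly perturbed equation is in \cite{WW}. In dimension $N\ge3$ we know of no result away from the ends of the interval $(1,p_S)$. One difficulty is that oddness and uniqueness together imply uniqueness of the ground state in a half-ball, while the nodal line arguments which give such results in convex domains, going back to Lin \cite{L}, are two-dimensional.

In this paper we answer these questions when the dimension is large, for every $\alpha\ge0$ and on all but an arbitrarily small fraction of the subcritical interval. The starting point is that an axially symmetric solution solves a planar Schr\"odinger equation in which $N^{-1/2}$ plays the role of Planck's constant. The radial variable is stiff and can be eliminated, as in the Born-Oppenheimer approximation. This leaves an effective potential in the polar angle, given by a Bessel zero, which has either one well or two. Since $p-1=O(1/N)$, the nonlinearity becomes the logarithmic one of \cite{BM}. The limit equation is treated by an argument modelled on that of Bakry and \'Emery \cite{BE}. Exact uniqueness then comes from the usual device of blowing up the difference of two solutions, together with an identity of Kazdan-Warner type \cite{KW}.

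The results are stated in Section \ref{sec:stat}. Section \ref{sec:log} is devoted to the limit equation and Section \ref{sec:red} to the reduction. The proofs are completed in Section \ref{sec:proof}.

\section{Statement of the main results}\label{sec:stat}

Write $j(\nu)$ for the first positive zero of the Bessel function $J_\nu$, and $\lambda_1<\lambda_2$ for the first two Dirichlet eigenvalues of $-\Delta w=\lambda|x|^\alpha w$ in $B$. We set
\begin{equation}\label{psharp}
p^\sharp=p^\sharp(N,\alpha)=\frac{\lambda_2}{\lambda_1}
=j\Big(\frac{N}{2+\alpha}\Big)^2\Big/\,j\Big(\frac{N-2}{2+\alpha}\Big)^2 .
\end{equation}
Given $\eta>0$, we consider the parameters
\begin{equation}\label{range}
\alpha\ge0,\qquad 1<p\le p_S-\frac\eta N,\qquad |p-p^\sharp|\ge\frac\eta N .
\end{equation}
The interval $(1,p_S)$ has length $4/(N-2)$, so the fraction of it excluded by \eqref{range} is less than $\eta$, whatever $\alpha$ is.

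\begin{theorem}[Least energy nodal solutions]\label{teo:nodal}
For every $\eta>0$ there is $N_0$, depending only on $\eta$, such that the following holds if $N\ge N_0$ and $\alpha,p$ satisfy \eqref{range}. The least energy nodal solution of \eqref{H} is unique up to rotations. It is odd with respect to a hyperplane through the origin, and it vanishes in $B$ only on that hyperplane.
\end{theorem}

\begin{theorem}[Ground states]\label{teo:ground}
For every $\eta>0$ there is $N_0$, depending only on $\eta$, such that the following holds if $N\ge N_0$ and $\alpha,p$ satisfy \eqref{range}.
\begin{enumerate}[i)]
\item The ground state of \eqref{H} is unique up to rotations.
\item It is radial if $p<p^\sharp$ and nonradial if $p>p^\sharp$.
\end{enumerate}
\end{theorem}

Thus symmetry breaking takes place at $p=\lambda_2/\lambda_1+o(1/N)$, uniformly in $\alpha$. Since $p^\sharp\to1$ as $\alpha\to\infty$, Theorem \ref{teo:ground} also gives uniqueness of the concentrating ground states of \cite{ByW} for all large $\alpha$, when $N\ge N_0$ and $1+2\eta/N\le p\le p_S-\eta/N$.

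For $\alpha=0$ we have $N(p_S-p^\sharp)\to0$, and the two windows merge.

\begin{corollary}[Lane-Emden equation]\label{cor:LE}
Let $\alpha=0$ and $0<t<1$. If $N$ is large enough, depending on $t$, then for every
\[1<p\le 1+t\,(p_S-1)\]
the least energy nodal solution in the ball is odd and unique up to rotations, and the ground state in the half-ball is unique.
\end{corollary}

These results fall short of a complete solution in two respects. The number $N_0$ comes from a compactness argument and is not explicit, so nothing is claimed in low dimension. Nothing is claimed inside the two windows either. There the limit problem acquires translation invariances, and a finer analysis would be needed.

We shall use the following known facts \cite{CCN,BW,SW,BWW}. Let $q=p+1$ and
\[R(v)=\int_B|\nabla v|^2\Big/\Big(\int_B|x|^\alpha|v|^q\Big)^{2/q}.\]
Ground states minimize $R$ on $H^1_0(B)\setminus\{0\}$. Least energy nodal solutions minimize
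\[R(v^+)^{q/(p-1)}+R(v^-)^{q/(p-1)}\]
among the sign-changing $v\in H^1_0(B)$, where $v^\pm=\max\{\pm v,0\}$. Both belong to $C^2(\overline B)$. After a rotation, both depend only on $r=|x|$ and on the angle $\varphi\in[0,\pi]$ between $x$ and the $x_1$-axis, and are nonincreasing in $\varphi$. In this position we call them \emph{aligned}.

\section{Preliminaries on the logarithmic equation}\label{sec:log}

Let $\cH=\{U\in H^1(\R):\ \xi U\in L^2(\R)\}$. For $\omega>0$, $\theta\ge0$ and $c_0\in\R$ we consider
\begin{equation}\label{log}
-U''+\omega^2\xi^2U=\theta\,U\log|U|+c_0U,\qquad U\in\cH\setminus\{0\}.
\end{equation}
The nonlinearity satisfies Osgood's condition, so all zeros of $U$ are simple. Also $U$ is bounded and integrable, so $U^2\log|U|\in L^1$. Let $k>0$ be the root of $2\omega^2=k(2k-\theta)$. Note that $2k>\theta$.

\begin{lemma}\label{lem:conc}
Let $U$ solve \eqref{log}. If $U>0$ in $\R$, it is a multiple of $e^{-k\xi^2/2}$. If $U(a)=0$ and $U>0$ in $(a,\infty)$, then
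\begin{equation}\label{conc}
(\log U)'\ge-k\xi,\qquad(\log U)''\le-k\qquad\text{in }(a,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $f=U'/U+k\xi$. Dividing \eqref{log} by $U$ and differentiating gives
\[(U^2f')'=(2k-\theta)U^2f .\]
The function $U^2f'=UU''-U'^2+kU^2$ is integrable. If $f>0$ and $f'\ge0$ at some point, then $U^2f'$ is positive and increasing to the right of that point, which is impossible. The same applies to $-f$. Hence $ff'<0$ wherever $f\ne0$.

On $(a,\infty)$ we have $f(a^+)=+\infty$, so $f\ge0$ and $f'\le0$, which is \eqref{conc}. If $U>0$ in $\R$, the argument applies to $U(-\xi)$ as well and gives $ff'>0$ wherever $f\neq0$. So $f\equiv0$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\mu>0$ be smooth on $(0,\infty)$, with $(\log\mu)''\le-2k$. Let $g$ solve
\[(\mu g')'=\mu\,(c\,\xi-\theta g)\quad\text{in }(0,\infty)\]
with $c\ge0$. If $g\le Ce^{2k\xi^2/3}$ for large $\xi$ and $\liminf_{\xi\to0}g'\le0$, then $g'\le0$.
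\end{lemma}

\begin{proof}
Dividing by $\mu$ and differentiating, we get
\[(\mu g'')'=\mu\,(c+Pg'),\qquad P=-(\log\mu)''-\theta>0 .\]
Suppose that $g'>0$ and $g''\ge0$ at some point. Then $\mu g''$ is positive and increasing to the right of it. Since $\mu\le Ce^{-k\xi^2+C\xi}$, it follows that $g\ge e^{k\xi^2-C'\xi}$ for large $\xi$, against the assumption. So $g'$ is decreasing on each component of $\{g'>0\}$, and has a positive or infinite limit at the left end of the component. This is impossible, both at an interior point and at $0$.
\end{proof}

\begin{proposition}\label{prop:1D}
A solution of \eqref{log} with exactly one zero is odd. Two solutions which are both positive, or which both have exactly one zero, are proportional. If $\theta>0$, the factor is $\pm1$.
\end{proposition}

\begin{proof}
By the symmetries of \eqref{log} we may assume that the zero is $a\ge0$ and that $U>0$ in $(a,\infty)$. For $\xi>0$ set
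\[U_1(\xi)=U(a+\xi),\quad U_2(\xi)=-U(a-\xi),\quad \mu=U_1U_2,\quad g=\log(U_1/U_2).\]
By Lemma \ref{lem:conc}, $(\log\mu)''\le-2k$ and $g=O(\xi^2)$ at infinity. Moreover
\[(\mu g')'=\mu\,(4\omega^2a\,\xi-\theta g),\qquad g(0^+)=0,\qquad(\mu g')(0^+)=0 .\]
Since $\mu$ is comparable to $\xi^2$ near $0$, integration gives $g'(0^+)=0$. Lemma \ref{lem:mono} yields $g'\le0$, hence $g\le0$. Then $(\mu g')'\ge0$, and so $g'\ge0$. Therefore $g\equiv0$ and $a=0$, that is, $U$ is odd.

Let now $U_1,U_2$ be odd solutions, positive in $(0,\infty)$, and define $\mu,g$ in the same way. Then $(\mu g')'=-\theta\mu g$ and $g$ is bounded near $0$, so again $g'(0^+)=0$. By Lemma \ref{lem:mono} applied to $\pm g$, the function $g$ is constant. Positive solutions are proportional by Lemma \ref{lem:conc}. Finally, if $U$ and $tU$ both solve \eqref{log}, then $\theta\log|t|=0$.
\end{proof}

We need the linearization of \eqref{log} only in the Wronskian form
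\begin{equation}\label{wr}
(UZ'-ZU')'=-\theta\,UZ\quad\text{in }\mathcal D'(\R),\qquad Z\in\cH .
\end{equation}
This form allows $Z$ to have a corner at the zero of $U$. The moment condition in ii) below makes up for the missing information.

\begin{proposition}\label{prop:lin}
Let $U$ solve \eqref{log} and let $Z$ solve \eqref{wr}.
\begin{enumerate}[i)]
\item If $U$ has no zeros, then $Z$ is a multiple of $U$, and $Z=0$ if $\theta>0$.
\item If $U$ has exactly one zero and $\int UZ=\int\xi UZ=0$, then $Z=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By Lemma \ref{lem:conc}, $-Z''+k^2\xi^2Z=(k+\theta)Z$. The eigenvalues of this harmonic oscillator are $k,3k,\dots$, while $k\le k+\theta<3k$.

ii) Since $U$ is odd, the even and the odd part of $Z$ satisfy the same hypotheses. So we may assume that $Z$ is even or odd, and that $U>0$ in $(0,\infty)$. The function $Y=UZ'-ZU'$ is $C^1$ on $\R$, and $Y,Y'$ are integrable, so $Y(\infty)=0$. On $(0,\infty)$ set $\mu=U^2$ and $g=Z/U$. Then
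\[Y=\mu g',\qquad(\mu g')'=-\theta\mu g,\qquad \theta\int_0^\infty\mu g=Y(0),\]
and $|g|\le Ce^{k\xi^2/2}$ for large $\xi$ by \eqref{conc}.

Suppose $Y(0)=0$, which is the case if $Z$ is odd. Then $Y=O(\xi^2)$, so $g$ is bounded near $0$. Hence $Y=O(\xi^3)$ and $g'(0^+)=0$. By Lemma \ref{lem:mono} applied to $\pm g$, the function $g$ is constant. It vanishes because $\int UZ=0$ if $Z$ is odd, and because $\int\xi UZ=0$ if $Z$ is even.

Otherwise $Z$ is even, and we may assume $Y(0)<0$. Then $\int_0^\infty\mu g<0$ and $g'(0^+)=-\infty$, so $g$ is nonincreasing by Lemma \ref{lem:mono}. As $\int_0^\infty\xi\mu g=0$, the function $g$ changes sign at some $\xi_0>0$. This gives the contradiction
\[0\ge\int_0^\infty(\xi-\xi_0)\mu g=-\xi_0\int_0^\infty\mu g>0 .\qedhere\]
\end{proof}

\section{Reduction to one variable}\label{sec:red}

We begin with the convexity property on which the effective potential rests.

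\begin{lemma}\label{lem:bessel}
The function $\beta(\nu)=\nu j'(\nu)/j(\nu)$ satisfies $\beta'>0$ in $(0,\infty)$, $\beta(0^+)=0$ and $\beta(\infty)=1$.
\end{lemma}

\begin{proof}
We recall from \cite[Chapter XV]{W} that $j(\nu)>\nu$, that $j(\nu)/\nu\to1$ as $\nu\to\infty$, and that
\[j'=2j\int_0^\infty K_0(2j\sinh t)e^{-2\nu t}dt,\]
where $K_0$ is the modified Bessel function, which is positive with $K_0'<0$. Hence
\[\beta(\nu)=\int_0^\infty K_0\Big(\frac{j(\nu)}{\nu}\cdot2\nu\sinh\frac{s}{2\nu}\Big)e^{-s}ds<\int_0^\infty K_0(s)e^{-s}ds=1 .\]
So $j/\nu$ has negative derivative. The same is true of $2\nu\sinh(s/2\nu)$, and $\beta'>0$ follows. The limits follow by dominated convergence.
\end{proof}

From now on we work along a sequence of parameters $(N,\alpha,p)$ which satisfy \eqref{range} for a fixed $\eta$, with $N\to\infty$. We omit the index and pass to subsequences freely. The positive constants $c,C$ do not depend on the index. Set
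\begin{gather*}
\delta=p-1,\qquad\tau=\frac{(N-2)\delta}4,\qquad\gamma=\alpha+2(1-\tau),\\
c_N=\frac{(N-2)(N-4)}4,\qquad\nu_0=\frac{2\sqrt{c_N}}\gamma .
\end{gather*}
We may assume that $\tau\to\bar\tau\in[0,1)$ and $\alpha/N\to a\in[0,\infty]$. Then $\nu_0\to1/a$. Let $\bar\beta=\beta(1/a)\in[0,1]$. By \eqref{psharp},
\begin{equation}\label{psharp2}
\log p^\sharp=2\int_{\frac{N-2}{2+\alpha}}^{\frac N{2+\alpha}}\beta(\nu)\frac{d\nu}\nu,\qquad\text{so}\qquad\frac N4(p^\sharp-1)\to\bar\beta .
\end{equation}
Since $\frac N4(p-1)\to\bar\tau$, condition \eqref{range} gives $\bar\tau\ne\bar\beta$. We distinguish two cases.

\smallskip
\noindent\emph{Case I: $\bar\tau<\bar\beta$, so that $p<p^\sharp$.} We set $\nu_*=\nu_0$ and $\varphi_*=\pi/2$.

\noindent\emph{Case II: $\bar\tau>\bar\beta$, so that $p>p^\sharp$.} We define $\nu_*$ and $\varphi_*\in(0,\pi/2)$ by $\beta(\nu_*)=\tau$ and $\sin\varphi_*=\nu_0/\nu_*$. Then $\nu_*$ converges in $(0,\infty)$, and $\cos\varphi_*$ has a positive limit.

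\smallskip
Let $\e=(2/\nu_*)^{2/3}$. In both cases $\e$ has a finite limit, which is positive in Case II. Moreover $N\e\to\infty$, because $\nu_*\le CN$.

To a function $u(r,\varphi)$ we associate $\psi=(r\sin\varphi)^{(N-2)/2}u$, in the variables
\[\xi=\sqrt N\,\frac{\varphi-\varphi_*}{\sin\varphi_*},\qquad y=-\frac\gamma\e\log r .\]
These range over a half-strip $\Sigma$. Put
\[\sigma=\sigma(\xi)=\frac{\sin\varphi}{\sin\varphi_*},\qquad W=e^{-\e y}\sigma^{-2\tau},\]
and note that $|\sigma'|\le N^{-1/2}$. With $\rho=r\sin\varphi$ we have
\begin{align*}
\int|\nabla u|^2\rho^{N-2}\,dx_1d\rho&=\int\big(|\nabla\psi|^2+c_N\rho^{-2}\psi^2\big)\,dx_1d\rho,\\
\int r^\alpha|u|^q\rho^{N-2}\,dx_1d\rho&=\int r^\alpha\rho^{-2\tau}|\psi|^q\,dx_1d\rho .
\end{align*}
Passing to $(\xi,y)$, we find that $R(u)$ is a fixed multiple of $\cR(\psi)=\cK(\psi)/\|\psi\|_q^2$, where
\[\cK(\psi)=\int_\Sigma\Big(\frac N{c_N}\psi_\xi^2+\e\psi_y^2+\frac{\psi^2}{\sigma^2}\Big),\qquad\|\psi\|_s^s=\int_\Sigma W|\psi|^s .\]
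Axially symmetric functions of $H^1_0(B)$ correspond to the completion of $C_c^\infty(\Sigma)$ with respect to $\cK$. If $u$ solves \eqref{H}, then any positive multiple of $\psi$ solves
\begin{equation}\label{eq}
-\frac N{c_N}\psi_{\xi\xi}-\e\psi_{yy}+\frac\psi{\sigma^2}=\Lambda W|\psi|^\delta\psi,
\end{equation}
with a constant $\Lambda>0$ which depends only on the parameters and on the factor.

For fixed $\xi$, consider on $H^1_0(0,\infty)$ the form
\[\mathfrak a_\sigma(f)=\int_0^\infty(\e f'^2+\sigma^{-2}f^2)\,dy .\]
Its first eigenvalue with respect to the weight $W$ is
\[\Phi=\nu_*^{-2}\,j(\nu_*/\sigma)^2\,\sigma^{2\tau}.\]
The first eigenfunction $A_\sigma>0$ is a multiple of $J_\nu(j(\nu)e^{-\e y/2})$ with $\nu=\nu_*/\sigma$, and we normalize it by $\int WA_\sigma^2\,dy=1$. Let $\Phi_*=j(\nu_*)^2/\nu_*^2$ be the value of $\Phi$ at $\sigma=1$. It has a finite limit $\bar\Phi\ge1$. Differentiating the eigenvalue with respect to the coefficient $\sigma^{-2}$, with the weight held fixed, gives
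\begin{equation}\label{m}
\int_0^\infty A_1^2\,dy=\beta(\nu_*)\Phi_*\longrightarrow m>0 .
\end{equation}
In Case I we have $m=\bar\beta\,\bar\Phi$.

The points where $\sigma=1$ will be called \emph{wells}. They are $\xi=0$ and the point $\xi_1$ corresponding to $\pi-\varphi_*$. In Case I they coincide, while in Case II $\xi_1\ge c\sqrt N$. The problem is invariant under $\xi\mapsto\xi_1-\xi$. Let
\[d(\xi)=\min\{|\xi|,\ |\xi-\xi_1|,\ \sqrt N\}.\]

\begin{lemma}\label{lem:pot}
We have $N(1-\Phi_*/\Phi)\ge c\,d^2$. Moreover there is $b>0$ such that $N(\Phi-\Phi_*)\to b\,\xi^2$ locally uniformly.
\end{lemma}

\begin{proof}
Let $z=\xi/\sqrt N$. We use the formula
\[\frac{d\log\Phi}{d\log\sigma}=2\big(\tau-\beta(\nu_*/\sigma)\big).\]
In Case I, $\sigma=\cos z\le1$. The right-hand side is at most $-c$, and it tends to $2(\bar\tau-\bar\beta)$ as $\sigma\to1$ and $N\to\infty$. Both claims follow.

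In Case II the right-hand side is increasing in $\sigma$, and it vanishes at $\sigma=1$ with slope $2\nu_*\beta'(\nu_*)\ge c$. Furthermore $\sigma$ is increasing for $\xi\le\xi_1/2$, and $\sigma=1+z\cos\varphi_*+O(z^2)$. So on the half $\xi\le\xi_1/2$ the function $\Phi$ is monotone on either side of $z=0$, where it has a uniformly nondegenerate minimum. The other half is symmetric.
\end{proof}

For $f\in H^1_0(0,\infty)$ we write
\[|f|_*^2=\int_0^\infty\Big(f'^2+f^2+\frac{1-e^{-\e y}}\e f^2\Big)dy,\qquad f^\perp=f-A_\sigma\int_0^\infty WfA_\sigma\,dy .\]
Since $\e y\le e^{\e y}-1$,
\begin{equation}\label{tight}
\int_0^\infty y\,e^{-\e y}f^2\,dy\le|f|_*^2 .
\end{equation}

\begin{lemma}\label{lem:gap}
Uniformly for $\sigma\in[\frac12,2]$,
\[|A_\sigma|_*+|\partial_\sigma A_\sigma|_*\le C,\qquad\mathfrak a_\sigma(f)-\Phi\int_0^\infty Wf^2\,dy\ge c\,\e\,|f^\perp|_*^2 .\]
Moreover $A_1$ converges locally uniformly to a function $\bar A$ which is positive in $(0,\infty)$.
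\end{lemma}

\begin{proof}
We have $\sigma^2\mathfrak a_\sigma(f)=\e\,\mathfrak b(f)+\int e^{-\e y}f^2$, where
\[\mathfrak b(f)=\int_0^\infty\Big(\sigma^2f'^2+\frac{1-e^{-\e y}}\e f^2\Big)dy .\]
This form makes sense also for $\e=0$, where it is the Airy form. For $(\e,\sigma)\in[0,C]\times[\frac12,2]$ it is uniformly equivalent to $|f|_*^2$.

Let $e_1<e_2$ be its first two eigenvalues with respect to the weight $e^{-\e y}$. By \eqref{tight}, the relevant embeddings are compact uniformly in the parameters. So $e_1$, $e_2$ and the positive normalized first eigenfunction $A$ depend continuously on $(\e,\sigma)$, the latter locally uniformly in $y$. In particular $e_1\le C$ and $1-e_1/e_2\ge c$. Since $A_\sigma=\sigma^\tau A$ and
\[\mathfrak b(f)-e_1\int e^{-\e y}f^2\ge(1-e_1/e_2)\,\mathfrak b(f^\perp),\]
this proves everything except the bound on the derivative.

The function $\dot A=\partial_\sigma A$ is orthogonal to $A$. Differentiating the eigenvalue equation and testing with $\dot A$ gives
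\[\mathfrak b(\dot A)-e_1\int e^{-\e y}\dot A^2=-2\sigma\int A'\dot A' .\]
Hence $|\dot A|_*\le C$.
\end{proof}

The natural energy for our problem is
\[\cD(\psi)=N\big(\cK(\psi)-\Phi_*\|\psi\|_2^2\big),\qquad\|\psi\|_\cX^2=\cD(\psi)+\|\psi\|_2^2 .\]
Let $I=\{\xi:\ d(\xi)\le\sqrt N/2\}$. On this set $\sigma\in[\frac12,2]$.

\begin{lemma}\label{lem:coerc}
The form $\cD$ is nonnegative, and
\begin{gather}
\int_I|\psi^\perp(\xi,\cdot)|_*^2\,d\xi\le\frac C{N\e}\,\cD(\psi),\label{c1}\\
\int_\Sigma\Big(\psi_\xi^2+\psi_y^2+(1+d^2)\Big(\frac1{\sigma^2}+W\Big)\psi^2\Big)+\int_I|\psi(\xi,\cdot)|_*^2\,d\xi\le C\|\psi\|_\cX^2,\label{c2}\\
\|\psi\|_4\le C\|\psi\|_\cX.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
We write
\[\cD(\psi)=\frac{N^2}{c_N}\int_\Sigma\psi_\xi^2+N\int\Big[\Big(1-\frac{\Phi_*}\Phi\Big)\mathfrak a_\sigma(\psi)+\frac{\Phi_*}\Phi\Big(\mathfrak a_\sigma(\psi)-\Phi\int W\psi^2dy\Big)\Big]d\xi .\]
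All terms are nonnegative, and $N^2/c_N\to4$. The last term gives \eqref{c1} by Lemma \ref{lem:gap}, and hence the bound on $\int_I|\psi|_*^2$.

By Lemma \ref{lem:pot}, the middle term controls $\int d^2\,\mathfrak a_\sigma(\psi)\,d\xi$. We have $\mathfrak a_\sigma(\psi)\ge\int W\psi^2dy$, and $\e d^2\ge1$ outside $I$. This proves \eqref{c2}.

For \eqref{c3} let $\|\psi\|_\cX=1$ and $\tilde\psi=e^{-\e y/4}\psi$, extended by zero. Then $\tilde\psi$ is bounded in $H^1(\R^2)$. Indeed its $L^2$ norm is bounded in Case I because $\sigma\le1$, and in Case II because $\e\ge c$ and $\psi^2\le y\int\psi_y^2\,dy$. By the H\"older and Sobolev inequalities, and since $\bar\tau<1$,
\[\|\psi\|_4^4=\int\sigma^{-2\tau}\tilde\psi^4\le\Big(\int\frac{\tilde\psi^2}{\sigma^2}\Big)^\tau\Big(\int|\tilde\psi|^{\frac{4-2\tau}{1-\tau}}\Big)^{1-\tau}\le C .\qedhere\]
\end{proof}

Let $\Sigma_L=(-L,L)\times(0,\infty)$.

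\begin{lemma}\label{lem:prof}
Let $\|\psi\|_\cX\le C$. Along a subsequence there is $U\in\cH$, called the \emph{profile} of $\psi$ at the well $0$, such that for every $L>0$:
\begin{enumerate}[i)]
\item $\psi-UA_1\to0$ in $L^2(\Sigma_L)$, and $\psi\to U\bar A$ almost everywhere;
\item $\int_0^\infty\psi_\xi A_1\,dy\rightharpoonup mU'$ in $L^2(-L,L)$;
\item the functions $W|\psi|^s$ and $WA_\sigma^s$, with $\frac32\le s\le3$, are uniformly integrable on $\Sigma_L$ and have uniformly small tails as $y\to\infty$.
\end{enumerate}
In Case II a second profile is defined at $\xi_1$, by reflection. Finally $\|\psi\|_2^2$ converges to the sum of $\int U^2$ over the wells.
\end{lemma}

\begin{proof}
By \eqref{c2} and Lemma \ref{lem:gap}, the function $h(\xi)=\int W\psi A_\sigma\,dy$ is bounded in $H^1(I)$, and $dh$ is bounded in $L^2(I)$. So $h$ converges locally uniformly to some $U\in\cH$.

We have $\psi=hA_\sigma+\psi^\perp$. Here $|A_\sigma-A_1|_*\to0$ for $|\xi|\le L$, and $\psi^\perp\to0$ by \eqref{c1}, since $N\e\to\infty$. This gives i). The functions in ii) are bounded in $L^2$, and they converge to $mU'$ as distributions by i) and \eqref{m}.

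For iii), we have an $L^4$ bound by \eqref{c3} and Lemma \ref{lem:gap}. By \eqref{tight},
\[\int_{\Sigma_L\cap\{y>T\}}W|\psi|^{3/2}\le\Big(\int_{\Sigma_L}yW\psi^2\Big)^{3/4}\Big(\int_{\Sigma_L\cap\{y>T\}}Wy^{-3}\Big)^{1/4}\le\frac{C_L}{\sqrt T},\]
and likewise for $A_\sigma$. The other exponents follow by interpolation. The last claim holds because $\int_{\{d>L\}}W\psi^2\le C/L^2$.
\end{proof}

Property iii) will let us pass to the limit in nonlinear terms on $\Sigma_L$ by Vitali's theorem.

\section{Symmetry and uniqueness}\label{sec:proof}

Let $u$ be an aligned ground state or an aligned least energy nodal solution. For ground states in Case I only axial symmetry will be used, and not monotonicity. We scale the corresponding function $\psi$ so that
\[\cK(\psi)=\Phi_* .\]
Two least energy solutions of the same kind have the same Dirichlet integral. They are therefore scaled by the same factor, and they solve \eqref{eq} with the same $\Lambda$.

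\begin{lemma}\label{lem:bound}
Each nonzero function among $\psi^\pm$ satisfies $\|\psi^\pm\|_\cX\le C\|\psi^\pm\|_2$. Moreover
\[\|\psi\|_\cX\le C,\qquad\|\psi\|_2\to1,\qquad\Lambda=\Phi_*+O(1/N).\]
If $\bar\tau>0$, each nonzero function among $\psi^\pm$ has $\|\psi^\pm\|_2\ge c$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(-2,-1)$ with $\chi\ge0$ and $\int\chi^2=1$, and let $v=\chi A_\sigma$. Then $\|v\|_2=1$, and $\cD(v)\le C$ by Lemmas \ref{lem:pot} and \ref{lem:gap}. By Jensen's inequality and Lemma \ref{lem:prof} iii),
\[\|v\|_q^q\ge\exp\Big(\delta\int Wv^2\log v\Big)\ge e^{-C\delta}.\]
So $\cR(v)\le\Phi_*+C/N$. The function $v$ and its reflection have disjoint supports, and $2^{\delta/q}=1+O(1/N)$. By minimality, in both the positive and the nodal case,
\[\cR(\psi^\pm)\le\Phi_*+C/N .\]

Let $w=\psi^\pm/\|\psi^\pm\|_2$ and $D=\cD(w)$. By interpolation and \eqref{c3}, and because $s^t\le1+ts$ for $s\ge0$ and $0\le t\le1$,
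\[\|w\|_q^2\le\|w\|_4^{4\delta/q}\le1+\frac CN\sqrt{1+D}.\]
Hence
\[\Phi_*+\frac DN=\cR(w)\|w\|_q^2\le\Big(\Phi_*+\frac CN\Big)\Big(1+\frac CN\sqrt{1+D}\Big).\]
It follows that $D\le C$, and then that $\|w\|_q=1+O(1/N)$ and $\cR(w)=\Phi_*+O(1/N)$. Adding the two parts gives $\|\psi\|_\cX\le C$ and $\|\psi\|_2\to1$.

Testing \eqref{eq} with $\psi^\pm$ gives $\Lambda\|\psi^\pm\|_q^\delta=\Phi_*+O(1/N)$. For the larger of the two parts the norm lies in $[c,C]$, which yields the estimate of $\Lambda$. Then $\|\psi^\pm\|_q^\delta=1+O(1/N)$, and the last claim follows since $\delta\ge c/N$ when $\bar\tau>0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Every nonzero profile of $\psi$ solves \eqref{log} with
\[\omega^2=\frac b{4m},\qquad\theta=\frac{\bar\tau\,\bar\Phi}m,\]
and with a constant $c_0$ which depends on $\psi$ only through $\lim N(\Lambda-\Phi_*)$. Moreover:
\begin{enumerate}[i)]
\item In Case I, $\int U^2=1$. The profile of a ground state is positive. The profile of a nodal solution has exactly one zero, and is positive to the left of it.
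\item In Case II, the profile at $0$ is positive. The profile at $\xi_1$ is zero for a ground state and negative for a nodal solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Test \eqref{eq} with $N\chi A_\sigma$, where $\chi\in C_c^\infty(\R)$. With $h=\int W\psi A_\sigma\,dy$ we get
\[\frac{N^2}{c_N}\int_\Sigma\psi_\xi(\chi A_\sigma)_\xi+\int N(\Phi-\Lambda)h\chi\,d\xi=\Lambda N\delta\int_\Sigma W\,\frac{|\psi|^\delta-1}\delta\,\psi A_\sigma\chi .\]
We have $(\chi A_\sigma)_\xi-\chi'A_1\to0$ in $L^2$ and $N\delta\to4\bar\tau$. Also
\[\Big|\frac{|s|^\delta-1}\delta\,s\Big|\le C\big(|s|^{1/2}+|s|^{3/2}\big).\]
By Lemmas \ref{lem:pot} and \ref{lem:prof} we can pass to the limit, and we obtain
\[-4mU''+\big(b\xi^2-\lim N(\Lambda-\Phi_*)\big)U=4\bar\tau\bar\Phi\,\big(U\log|U|+\ell\,U\big),\]
where $\ell=\lim\int e^{-\e y}A_1^2\log A_1\,dy$. This is \eqref{log}.

i) The normalization follows from Lemmas \ref{lem:prof} and \ref{lem:bound}. Zeros of $U$ are simple, so the profile of a ground state is positive.

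For a nodal solution, monotonicity in $\varphi$ gives $\psi^-(\xi,y)\psi^+(\xi',y)=0$ for $\xi<\xi'$. Since $\bar A>0$, also $U^-(\xi)U^+(\xi')=0$. So $U$ has at most one zero, with the stated signs. By Lemma \ref{lem:bound}, the functions $\psi^\pm/\|\psi^\pm\|_2$ have nonzero profiles $U_\pm$, and $U_\pm U^\mp=0$. So $U$ cannot be everywhere positive or everywhere negative.

ii) Since $u^-$ is nondecreasing in $\varphi$,
\[\psi^-(\xi,y)\le\big(\sigma(\xi)/\sigma(\xi')\big)^{(N-2)/2}\psi^-(\xi',y)\qquad\text{for }\xi<\xi' .\]
Take $|\xi|\le L$, and let $\xi'$ range in $[c_1\sqrt N,c_1\sqrt N+1]$ with a small fixed $c_1>0$. Then $1+c\le\sigma(\xi')\le2$. The factor above is exponentially small, so \eqref{c2} shows that $\psi^-\to0$ in $L^2(\Sigma_L)$. In the same way $\psi^+\to0$ near $\xi_1$. As $\bar\tau>0$, Lemma \ref{lem:bound} shows that the norms of the nonzero parts $\psi^\pm$ stay away from zero. The claim follows from the last statement of Lemma \ref{lem:prof}.
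\end{proof}

The next identity supplies the moment condition of Proposition \ref{prop:lin}.

\begin{lemma}\label{lem:KW}
In Case I, if $\psi$ comes from an axially symmetric solution of \eqref{H} in $C^2(\overline B)$ and solves \eqref{eq}, then
\begin{equation}\label{KW}
\int_\Sigma\cos\varphi\,\Big[\frac1{c_N}\Big(N\psi_\xi^2+\frac{\psi^2}4\Big)+\frac{\psi^2}{\sigma^2}-\Lambda\,\frac{4\tau+\delta}{2q}\,W|\psi|^q\Big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Here $\sigma=\sin\varphi$ and $\psi_\varphi=\sqrt N\psi_\xi$. We test \eqref{eq} with
\[\zeta=\sin\varphi\,\psi_\varphi+\tfrac12\cos\varphi\,\psi\]
and integrate by parts in $\varphi$. There are no boundary terms, because of the factor $(r\sin\varphi)^{(N-2)/2}$ in $\psi$. We find
\begin{gather*}
\int\psi_y\zeta_y=0,\qquad\int\psi_\varphi\zeta_\varphi=\int\cos\varphi\Big(\psi_\varphi^2+\frac{\psi^2}4\Big),\qquad\int\frac{\psi\zeta}{\sigma^2}=\int\cos\varphi\,\frac{\psi^2}{\sigma^2},\\
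\int W|\psi|^\delta\psi\zeta=\Big(\frac12-\frac{1-2\tau}q\Big)\int\cos\varphi\,W|\psi|^q .
\end{gather*}
These give \eqref{KW}.
\end{proof}

\begin{proposition}\label{prop:uniq}
There is no sequence of parameters as in Section \ref{sec:red} along which \eqref{H} has two distinct aligned ground states, or two distinct aligned least energy nodal solutions. For ground states in Case I, ``aligned'' may be replaced by ``axially symmetric about the $x_1$-axis''.
\end{proposition}

\begin{proof}
Suppose that $\psi_1\ne\psi_2$ correspond to two such solutions. By Lemma \ref{lem:limit} and Proposition \ref{prop:1D}, they have the same profile $U$ at each well. Indeed the profiles are proportional and have the same signs. The factor is $1$ if $\theta>0$. If $\theta=0$ we are in Case I, and both profiles have unit norm. Set
\[\phi=\frac{\psi_1-\psi_2}{\|\psi_1-\psi_2\|_2},\qquad M=\max\{|\psi_1|,|\psi_2|\}.\]

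\emph{Step 1: compactness.} Subtracting the equations and testing with $\phi$ gives $\cK(\phi)=\Lambda\int WV\phi^2$, where
\[0\le V=p\int_0^1|t\psi_1+(1-t)\psi_2|^\delta\,dt\le pM^\delta .\]
In particular $N(V-1)\le C(1+M)$. By Lemma \ref{lem:bound} and \eqref{c3},
\begin{equation}\label{lin}
\cD(\phi)+\Lambda\int WN(1-V)^+\phi^2\le C+C\|M\|_4\|\phi\|_4\le C+C\|\phi\|_\cX .
\end{equation}
So $\|\phi\|_\cX\le C$, and $\phi$ has a profile $Z$ at each well. The sum of $\int Z^2$ over the wells equals $1$. We shall show that every $Z$ vanishes.

\emph{Step 2: $Z$ solves \eqref{wr} at each well where $U\neq0$.} Let $\chi\in C_c^\infty(\R)$. Test the equation of $\psi_1$ with $\chi\psi_2$ and that of $\psi_2$ with $\chi\psi_1$, and subtract. This gives
\[\frac{N^2}{c_N}\int_\Sigma\chi'\big(\psi_2\phi_\xi-\phi\,\partial_\xi\psi_2\big)=\Lambda N\delta\int_\Sigma W\chi\,G\phi,\qquad G=\psi_1\psi_2\,\frac{|\psi_1|^\delta-|\psi_2|^\delta}{\delta(\psi_1-\psi_2)},\]
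where $G$ is defined by continuity if $\psi_1=\psi_2$.

For $|s|<1$ we have $|s|(1-|s|^\delta)\le\delta|s|\,\big|\log|s|\big|\le\delta(1-s)$. By homogeneity, $|G|\le M^{1+\delta}$. By the mean value theorem $G\to U\bar A$ almost everywhere. So the right-hand side tends to $4\bar\tau\bar\Phi\int\chi UZ$. By Lemma \ref{lem:prof} i) and ii), the left-hand side tends to $4m\int\chi'(UZ'-ZU')$. This is \eqref{wr}.

\emph{Step 3: conclusion in Case II.} Here $\theta>0$, so Proposition \ref{prop:lin} i) gives $Z=0$ at each well where $U\ne0$. At a well where $U=0$ we have $M\to0$ almost everywhere. Since $\bar\tau>0$, it follows that $N(1-V)\ge N(1-pM^\delta)\to+\infty$ almost everywhere. Then $Z=0$ by \eqref{lin} and Fatou's lemma.

\emph{Step 4: conclusion in Case I.} Put $\Psi=\psi_1+\psi_2$. Since $\cK(\psi_1)=\cK(\psi_2)$, the functions $\phi$ and $\Psi$ are orthogonal for $\cK$. As $\cK=\Phi_*\|\cdot\|_2^2+\cD/N$, this gives $\int W\phi\Psi=O(1/N)$, and so
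\[\int UZ=0 .\]
For ground states, Proposition \ref{prop:lin} i) now yields $Z=0$.

For nodal solutions we subtract the identities \eqref{KW} for $\psi_1$ and $\psi_2$:
\[\int_\Sigma\sqrt N\cos\varphi\,\Big[\frac1{c_N}\Big(N\phi_\xi\Psi_\xi+\frac{\phi\Psi}4\Big)+\frac{\phi\Psi}{\sigma^2}-\Lambda\,\frac{4\tau+\delta}2\,WH\phi\Big]=0 .\]
Here
\[H=\frac{|\psi_1|^q-|\psi_2|^q}{q(\psi_1-\psi_2)}\]
satisfies $|H|\le M^{1+\delta}$ and $H\to U\bar A$ almost everywhere. Moreover $\sqrt N\cos\varphi\to-\xi$ locally uniformly, and $\sqrt N|\cos\varphi|\le d$.

By \eqref{c2}, the terms containing $1/c_N$ contribute $O(N^{-1/2})$. On $\{d>L\}$ the other two terms are bounded by
\[\frac CL+C\|d\phi\|_2\Big(\int_{\{d>L\}}WM^{2+2\delta}\Big)^{1/2}.\]
By \eqref{c2}, \eqref{c3} and interpolation, this is uniformly small for large $L$. On $\Sigma_L$ we apply Lemma \ref{lem:prof}. In the limit,
\[2(m-\bar\tau\bar\Phi)\int\xi UZ=0 .\]
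By \eqref{m}, $m-\bar\tau\bar\Phi=(\bar\beta-\bar\tau)\bar\Phi>0$. So $\int\xi UZ=0$, and $Z=0$ by Proposition \ref{prop:lin} ii).
\end{proof}

We can now prove the results of Section \ref{sec:stat}.

\begin{proof}[Proof of Theorem \ref{teo:nodal}]
By Proposition \ref{prop:uniq} there is $N_0(\eta)$ such that, for $N\ge N_0$ and under \eqref{range}, the aligned least energy nodal solution $u$ is unique. This gives uniqueness up to rotations.

The function $-u(r,\pi-\varphi)$ is also an aligned least energy nodal solution, so it equals $u$. Thus $u$ is odd in $x_1$. By monotonicity in $\varphi$ it is nonnegative for $x_1>0$, and it is positive there by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ground}]
Part i) follows from Proposition \ref{prop:uniq} in the same way. Suppose that ii) fails along a sequence with $N\to\infty$. Passing to a subsequence, we are in Case I or in Case II.

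In Case I we have $p<p^\sharp$. If $u$ is an aligned ground state, then $u(r,\pi-\varphi)$ is an axially symmetric ground state, and it equals $u$ for large $N$ by Proposition \ref{prop:uniq}. Being monotone in $\varphi$, the function $u$ is then radial.

In Case II we have $p>p^\sharp$. A radial ground state would have the same profile at both wells, which contradicts Lemma \ref{lem:limit} ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LE}]
For $\alpha=0$, \eqref{psharp2} gives $N(p^\sharp-1)\to4$. So for large $N$ the stated exponents satisfy \eqref{range} with $\eta=1-t$, and Theorem \ref{teo:nodal} applies.

Since a least energy nodal solution is odd, the least nodal energy is twice the ground state energy of the half-ball. So the odd extension of any ground state of the half-ball is a least energy nodal solution. It is a rotation of the aligned one and is positive in the same half-ball. By axial symmetry the two coincide.
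\end{proof}

\end{document}
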